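\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\He}{\mathsf{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}

\title[Quotients of cubic fourfolds]{Rationality and zero-cycles for quotients of cubic fourfolds}
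\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth complex cubic fourfold and let $G$ be any non-trivial group of automorphisms of $X$. We prove that a resolution of $X/G$ has an integral decomposition of the diagonal. We deduce this from a rationality theorem: $X/G$ is rational whenever $G$ is nilpotent, except possibly for two explicit types of $3$-groups. In particular, the quotient of $X$ by a non-trivial cyclic group, or by a non-trivial nilpotent group of symplectic automorphisms, is rational.
\end{abstract}
\maketitle

\section{Introduction}
Kuznetsov proposed that the rationality of a smooth cubic fourfold $X\subset\bP^5$ is governed by the $K3$ category $\mathrm{Ku}(X)$ inside its derived category \cite{Kuz10}. The very general cubic fourfold is now known to be irrational \cite{KKPY25}, and a rational one carries the Hodge structure of a $K3$ surface \cite{Gue26}. Much less is known about stable rationality. Its basic obstruction is the failure of $\CH_0$ to be universally trivial, or equivalently the absence of an integral Chow decomposition of the diagonal. This obstruction is non-trivial for the very general cubic threefold \cite{EGFS25}. It vanishes for special cubic fourfolds of discriminant not divisible by $4$ \cite{Voi17}, and it has not been determined for the very general cubic fourfold.

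Flapan, Frei and Marquand \cite{FFM25} studied a general cubic fourfold with a symplectic involution $\phi$. They showed that the equivariant Kuznetsov component is the derived category of a $K3$ surface and that $X/\langle\phi\rangle$ is rational, and they pointed to the question of when a quotient of a Fano variety is rational. We consider this question for all smooth cubic fourfolds and all groups of automorphisms, symplectic or not. We show that the diagonal obstruction vanishes for every proper quotient.

\begin{theorem}\label{thm: diagonal}
Let $X$ be a smooth complex cubic fourfold, let $G\subset\Aut(X)$ be a non-trivial subgroup, and let $Z$ be a smooth projective model of $X/G$. Then $\CH_0(Z)$ is universally trivial. If $G$ is symplectic, then moreover the degrees of the dominant rational maps $\bP^4\dashrightarrow Z$ have greatest common divisor $1$.
\end{theorem}

It follows that $Z$ has no unramified cohomology in positive degree and satisfies the integral Hodge conjecture (see \cite{ACP17, Voi13}).

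Theorem \ref{thm: diagonal} rests on a rationality statement, which we apply to the Sylow subgroups of $G$. To formulate it, consider the smooth cubics
\begin{equation}\label{eq: exceptional}
\sum_{i\in\bZ/3\bZ}\left(x_i^3+y_i^3+\lambda_i\,y_ix_{i+1}x_{i+2}\right)=0,\qquad \lambda_i\in\bC.
\end{equation}
The transformations $x_i\mapsto a_ix_i$, $y_i\mapsto(a_{i+1}a_{i+2})^{-1}y_i$ with $a_i\in\mu_3$ induce a group $T\cong(\bZ/3\bZ)^2$ of automorphisms. We call $G\subset\Aut(X)$ \textbf{exceptional} if, in suitable coordinates, $X$ is given by \eqref{eq: exceptional} and one of the following holds:
\begin{itemize}
\item $G=T$;
\item $G$ has order $27$ and is generated by $T$ and an automorphism that sends $x_i,y_i$ to multiples of $x_{i+1},y_{i+1}$ respectively.
\end{itemize}
An exceptional group is neither cyclic nor symplectic.

\begin{theorem}\label{thm: rational}
Let $X$ be a smooth complex cubic fourfold and let $G\subset\Aut(X)$ be a non-trivial nilpotent subgroup. If $G$ is not exceptional, then $X/G$ is rational. If $G$ is exceptional, then $X/G$ is birational to a conic bundle over $\bP^3$.
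\end{theorem}

Thus $X/\langle g\rangle$ is rational for every automorphism $g\neq1$ of every smooth cubic fourfold, whether or not $X$ itself is rational.

The closest earlier results are the case of a symplectic involution \cite[Proposition 1.2]{FFM25}, Trepalin's work on quotients of cubic surfaces over non-closed fields \cite{Tre16}, and the work of Yang, Yu and Zhu \cite{YYZ25}. The last of these treats two actions of $\bZ/3\bZ$ on cubic hypersurfaces. It also uses quotients to produce unirational parametrisations of coprime degrees. Our substitutions in Section \ref{subsec: cubics} are instances of its Noether--Cremona method. The normal forms that we use for automorphisms of prime order are due to Gonz\'alez-Aguilera and Liendo \cite{GL11}; we derive them where they are needed.

\begin{remark}
We prove nothing about $X$ itself. We also leave open the rationality of $X/G$ for exceptional groups and for non-nilpotent groups in general. The latter question contains a case of Noether's problem, since the quotient of the Fermat cubic by $\mu_3^5\rtimes A_6$ is $\bP^4/A_6$. The analogue of Theorem \ref{thm: rational} for cubic threefolds is false already for $G=\bZ/3\bZ$; see Remark \ref{rem: threefold}.
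\end{remark}

\subsection*{Method of proof}
We first divide by a central subgroup $N\subset G$ of prime order. In most cases $N$ lies in a one-parameter group whose general orbit meets $X$ in a single $N$-orbit. Then $X/G$ is birational to a quotient of a product of projective spaces, and we reduce to a unirational surface.

This fails for several actions of order $3$. There we use the classical $3$-isogeny of the Hesse cubic to show that $X/N$ is birational to another cubic, and we repeat the argument. The main case is that of the Heisenberg group of order $27$, which we treat for singular cubics as well. The singular case is needed because the most difficult quotient of $\bP^2\times\bP^2$ that we meet is the Heisenberg quotient of a toric cubic. Representation theory shows that only the exceptional groups escape these constructions. For them we write down a conic bundle. Its degree-zero zero-cycles are killed by $2$, which is enough at the prime $3$.

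\subsection*{Outline}
Section \ref{sec: prelims} collects general facts on quotients and on automorphisms of cubics. We prove Theorem \ref{thm: rational} in Section \ref{sec: not 3} when $G$ is not a $3$-group, and in Section \ref{sec: 3} when it is. Theorem \ref{thm: diagonal} is deduced in Section \ref{sec: diagonal}.

\section{Preliminaries}\label{sec: prelims}
We work over $\bC$, put $\omega=e^{2\pi i/3}$, and write $\sim$ for birational equivalence. Actions of finite groups are not assumed to be faithful. In Section \ref{subsec: noname} we recall the no-name lemma. In Section \ref{subsec: auts} we fix notation for automorphisms of cubics, and in Section \ref{subsec: weights} we give a criterion that linearises $X/G$.

\subsection{The no-name lemma}\label{subsec: noname}
\begin{lemma}\label{lem: noname}
Let a finite group $\Gamma$ act on a variety $Y$, and let $E$ be an equivariant vector bundle of rank $r\geq 1$ on $Y$.
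\begin{enumerate}
\item If the kernel of the action on $Y$ acts trivially on $E$, then $\bP(E)/\Gamma\sim Y/\Gamma\times\bP^{r-1}$.
\item If $r=1$, then $E/\Gamma\sim Y/\Gamma\times\bA^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the kernel acts trivially on $E$, then the generic fibre of $E$ has an invariant basis by Hilbert's Theorem 90. This gives (1), and it gives (2) under the same assumption. In general the kernel acts on a line bundle $E$ by a character of some order $m$, and the quotient of $E$ by the kernel is $E^{\otimes m}$.
\end{proof}

\begin{lemma}\label{lem: split}
Let a finite group $\Gamma$ act on a variety $Y$.
\begin{enumerate}
\item For non-zero representations $W,W'$ of $\Gamma$,
\[\big(Y\times\bP(W\oplus W')\big)/\Gamma\sim\big(Y\times\bP(W)\times\bP(W')\big)/\Gamma\times\bA^1.\]
\item Let $W_1,\dots,W_m$ be representations of $\Gamma$. Let $d_1,\dots,d_k$ be the dimensions of all their irreducible summands, counted with multiplicity. If $\sum(d_j-1)\leq2$, then $\big(\prod\bP(W_i)\big)/\Gamma$ is rational.
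\end{enumerate}
\end{lemma}
\begin{proof}
The space $\bP(W\oplus W')$ is equivariantly birational to the line bundle $\calO(1,-1)$ on $\bP(W)\times\bP(W')$, so (1) follows from Lemma \ref{lem: noname}(2). By (1), the quotient in (2) is birational to the product of an affine space and a unirational variety of dimension at most $2$. The latter is rational by the theorems of L\"uroth and Castelnuovo.
\end{proof}

\subsection{Automorphisms of cubics}\label{subsec: auts}
From now on $X=\{F=0\}\subset\bP(V)$ is a smooth cubic fourfold. The group $\Aut(X)$ is a finite subgroup of $\PGL(V)$ \cite{MM64}. For $G\subset\Aut(X)$ we put
\[\tG=\{g\in\GL(V): F\circ g=F,\ [g]\in G\}.\]
This is a central extension of $G$ by the scalars $\mu_3$, so it is nilpotent if $G$ is. The line $H^{3,1}(X)$ is spanned by the residue of $\Omega/F^2$, where $\Omega$ is the standard twisted volume form on $\bP(V)$. Hence $G$ is symplectic if and only if $\tG\subset\SL(V)$. The transformations defining $T$ have determinant $(a_0a_1a_2)^{-1}$, so $T$ is not symplectic.

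We call a cubic form \textbf{non-singular} if its differential vanishes only at the origin.

\begin{lemma}\label{lem: smooth}
Let $g\in\tG$ and let $V_\alpha\neq0$ be its eigenspace with eigenvalue $\alpha$.
\begin{enumerate}
\item If $\alpha^3=1$, then $F|_{V_\alpha}$ is non-singular.
\item The derivatives of $F$ in the directions of $V_{\alpha^{-2}}$ restrict to a base-point-free system of quadrics on $\bP(V_\alpha)$. In particular, $\dim V_{\alpha^{-2}}\geq\dim V_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\neq v\in V_\alpha$. Since $F$ is invariant, $dF_v$ vanishes on $V_\beta$ unless $\alpha^2\beta=1$. Since $X$ is smooth, $dF_v\neq0$. Both statements follow.
\end{proof}

\subsection{Cubics with two weights}\label{subsec: weights}
\begin{lemma}\label{lem: weights}
Let $V=V_1\oplus\dots\oplus V_m$ be a decomposition into non-zero $\tG$-stable subspaces, and let $\Gm$ act on each $V_i$ by a character. Suppose that, for some integers $a$ and $p>0$,
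\begin{itemize}
\item the image of $\mu_p\subset\Gm$ in $\PGL(V)$ lies in $G$; and
\item $F=F_a+F_{a+p}$, where $F_a$ and $F_{a+p}$ are non-zero of weights $a$ and $a+p$.
\end{itemize}
Then $X/G\sim\big(\prod\bP(V_i)\big)/G\times\bA^{m-2}$.
\end{lemma}
\begin{proof}
Let $\bP^\circ\subset\bP(V)$ be the open set on which all $m$ components are non-zero. It is a torsor over $\prod\bP(V_i)$ under a torus of dimension $m-1$ whose action commutes with $G$.

For general $v$, the point $t\cdot v$ lies on $X$ exactly when $t^p=-F_a(v)/F_{a+p}(v)$. Thus a general $\Gm$-orbit meets $X$ in one $\mu_p$-orbit, and $X/\mu_p\dashrightarrow\bP^\circ/\Gm$ is birational and $G$-equivariant. The target is a $G$-equivariant $\Gm^{m-2}$-torsor over $\prod\bP(V_i)$. It is therefore open in a direct sum of $m-2$ equivariant line bundles, and we apply Lemma \ref{lem: noname}(2) to each in turn.
\end{proof}

\section{Nilpotent groups that are not $3$-groups}\label{sec: not 3}
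The goal of this section is the following case of Theorem \ref{thm: rational}.

\begin{proposition}\label{prop: not 3}
If $G\subset\Aut(X)$ is nilpotent and its order is divisible by a prime $p\neq3$, then $X/G$ is rational.
\end{proposition}

Under this assumption $\tG$ has a central element $s$ of order $p$. It is not a scalar, and its eigenspaces are $\tG$-stable. We treat $p=2$ in Section \ref{subsec: 2} and $p\geq5$ in Section \ref{subsec: 5}.

\subsection{A central involution}\label{subsec: 2}
\begin{proof}[Proof of Proposition \ref{prop: not 3} for $p=2$]
Write $V=V_+\oplus V_-$ for the eigenspaces of $s$, and put $k=\dim V_-$. Then $F=f(x)+Q(x,y)$ with $x\in V_+$ and $y\in V_-$, where $Q$ is linear in $x$ and quadratic in $y$. Both terms are non-zero by Lemma \ref{lem: smooth}. Lemma \ref{lem: weights} with weights $(0,1)$ gives
\[X/G\sim\big(\bP(V_+)\times\bP(V_-)\big)/G.\]
For a symplectic involution, this is the birational map of \cite[Proposition 1.2]{FFM25}.

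Regard $Q$ as an equivariant linear map $V_+\to\Sym^2V_-^\vee$, with kernel $K$ and image $I$. Then $V_+\cong K\oplus I$. Lemma \ref{lem: smooth}(2) gives $\dim I\geq k$, so $k\leq3$ and $\dim K\leq6-2k$. Put $Y=\bP(K)\times\bP(V_-)$, omitting the first factor if $K=0$.

An element of $\tG$ that acts trivially on $Y$ acts on $V_-$ by a scalar $\lambda$. It acts on $I$ by $\lambda^{-2}$, hence trivially on $I\otimes\calO_{\bP(V_-)}(-2)$. By Lemmas \ref{lem: split}(1) and \ref{lem: noname}(1), $X/G$ is birational to the product of $Y/G$ and an affine space. If $k\geq2$, then $\dim Y\leq2$, so $Y/G$ is rational.

If $k=1$, then $Y=\bP(K)$ with $\dim K=4$. Suppose that $K$ is irreducible. The image of $\tG$ in $\GL(K)$ is then nilpotent of even order. It has a central involution, which is $-1$ by Schur's lemma. This forces $F|_K=0$, which is impossible because $X$ contains no $\bP^3$. Hence $K$ is reducible, and Lemma \ref{lem: split}(2) applies.
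\end{proof}

\begin{remark}
For $k\geq2$ the proof uses only that $s$ is central. In particular, $X/G$ is rational whenever the centre of $G$ contains a symplectic involution.
\end{remark}

\subsection{A central element of order $p\geq5$}\label{subsec: 5}
\begin{proof}[Proof of Proposition \ref{prop: not 3} for $p\geq5$]
By Lemma \ref{lem: smooth}(2), the map $\alpha\mapsto\alpha^{-2}$ permutes the eigenvalues $\alpha\neq1$ of $s$, and the multiplicities are constant on its orbits. The length $m$ of an orbit is the order of $-2$ modulo $p$. For $m=1,\dots,6$ the number $(-2)^m-1$ equals $-3,3,-9,15,-33,63$. Hence $(p,m)$ is $(5,4)$, $(11,5)$ or $(7,6)$, and there is exactly one orbit, of multiplicity one.

Choose coordinates $x_i$, for $i\in\bZ/m\bZ$, on which $s$ acts by $\alpha^{(-2)^i}$. Let $u$ denote any coordinate on the fixed space $V^s$, which has dimension $6-m$. The monomials $x_i^2x_{i+1}$ are invariant, and each occurs in $F$ by Lemma \ref{lem: smooth}(2). Give $V^s$ weight $0$ and give the $x_i$ the weights in the following table. The last column lists all the other $s$-invariant cubic monomials that involve some $x_i$.
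\[
\begin{array}{c|c|c|c}
p & \text{weights of the } x_i & \text{weights of the } x_i^2x_{i+1} & \text{other monomials (weights)}\\ \hline
5 & 1,3,-1,2 & 5,5,0,5 & ux_0x_2\ (0),\quad ux_1x_3\ (5)\\
11 & 1,-2,4,3,5 & 0,0,11,11,11 & \text{none}\\
7 & 1,-2,4,-1,2,3 & 0,0,7,0,7,7 & x_1x_3x_5\ (0),\quad x_0x_2x_4\ (7)
\end{array}
\]
The weight of $x_i$ is congruent to $(-2)^i$ modulo $p$, so $\mu_p$ acts as $\langle s\rangle$. In each case $F=F_0+F_p$ with both terms non-zero. By Lemma \ref{lem: weights}, $X/G$ is birational to $\bA^4$ if $p=7$, and to the product of $\bP(V^s)/G$ and an affine space otherwise. Since $\dim\bP(V^s)\leq1$, it is rational.
\end{proof}

\section{$3$-groups}\label{sec: 3}
The goal of this section is the remaining case of Theorem \ref{thm: rational}.

\begin{proposition}\label{prop: 3}
Let $G\subset\Aut(X)$ be a non-trivial $3$-group. If $G$ is not exceptional, then $X/G$ is rational. If $G$ is exceptional, then $X/G$ is birational to a fibration over $\bP^3$ whose generic fibre is a smooth conic.
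\end{proposition}

Sections \ref{subsec: cubics} and \ref{subsec: planes} contain the geometric constructions. We apply them to abelian $\tG$ in Section \ref{subsec: abelian} and to non-abelian $\tG$ in Section \ref{subsec: nonabelian}. The exceptional groups are treated in Section \ref{subsec: exceptional}.

Let $n\in\tG$ lift an element of order $3$ of $G$. There are two possibilities.
\begin{itemize}
\item $n^3=1$. Let $V_i$ be the $\omega^i$-eigenspace. Then $F=f_0+f_1+f_2+t$, where $f_i$ is a cubic form on $V_i$ and $t$ is trilinear. Each $f_i$ is non-singular by Lemma \ref{lem: smooth}(1). The \textbf{type} of $n$ is the partition of $6$ formed by the non-zero numbers $\dim V_i$.
\item $n^3=\omega^{\pm1}$. By Lemma \ref{lem: smooth}(2), $n$ has three eigenspaces $V_0,V_1,V_2$ of dimension $2$, with eigenvalues $\alpha,\alpha^{-2},\alpha^4$ of order $9$. Then $F=f_0+f_1+f_2$, where $f_i\neq0$ is quadratic on $V_i$ and linear on $V_{i+1}$. We call $n$ \textbf{twisted}.
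\end{itemize}

\subsection{Quotients that are again cubics}\label{subsec: cubics}
The cubics in this subsection are allowed to be singular. We write $X_\Phi$ for the projective hypersurface defined by a form $\Phi$.

\begin{lemma}\label{lem: isogeny}
Let $k\supset\bC$ be a field and let
\[\Phi=f(y)+au^3+bv^3+uv\,l(y),\qquad a,b\in k^\times,\ f\neq0,\]
be an irreducible cubic form over $k$. Let $N$ be generated by $(y,u,v)\mapsto(y,\omega u,\omega^2v)$.
\begin{enumerate}
\item The substitution $p=u^2/v$, $q=v^2/u$ gives $X_\Phi/N\sim X_{\Phi'}$, where
\[\Phi'=f(y)+pq\,\big(ap+bq+l(y)\big).\]
\item If $f$ vanishes on two complementary linear subspaces defined over $k$, then $X_{\Phi'}$ is $k$-rational.
\item If $k=\bC$ and $X_\Phi$ is smooth, then $X_{\Phi'}$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The substitution is the quotient by $N$ from $\{uv\neq0\}$ onto $\{pq\neq0\}$. It satisfies $u^3=p^2q$, $v^3=pq^2$ and $uv=pq$. The form $\Phi'$ is divisible by neither $p$ nor $q$, so it is irreducible and defines the image of $X_\Phi$.

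(2) Add the $p$-axis to one subspace and the $q$-axis to the other. This gives complementary subspaces $A$ and $B$ on which $\Phi'$ vanishes. Hence $\Phi'$ is a sum of forms of bidegrees $(2,1)$ and $(1,2)$ on $A\oplus B$, and both are non-zero because $ab\neq0$. The projection $X_{\Phi'}\dashrightarrow\bP(A)\times\bP(B)$ is therefore birational.

(3) Rescale so that $a=b=1$. A singular point of $X_{\Phi'}$ satisfies
\[q(2p+q+l)=0,\qquad p(p+2q+l)=0,\qquad df+pq\,dl=0.\]
If $pq=0$, then $df=0$. Since $f$ is non-singular when $X_\Phi$ is smooth, this gives $y=0$, and then $p=q=0$. If $pq\neq0$, then $p=q=-l/3$, and $(y,p,p)$ is a singular point of $X_\Phi$. Both are impossible.
\end{proof}

\begin{remark}\label{rem: threefold}
When there are three variables $y$ and $X_\Phi$ is smooth, the quotient $X_\Phi/N$ is birational to a smooth cubic threefold. It is therefore irrational \cite{CG72}. Compare \cite[Theorems 2.10 and 2.11]{YYZ25}.
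\end{remark}

\begin{lemma}\label{lem: blocks}
Let $\Phi=f_0+f_1+f_2+t$ be an irreducible complex cubic form on $V_0\oplus V_1\oplus V_2$, where $f_i\neq0$ is a form on $V_i$ and $t$ is trilinear. Let $n$ act on $V_i$ by $\omega^i$. Suppose that, for some $i$, we have $\dim V_i=2$ and $f_i$ is not the cube of a linear form. Then $X_\Phi/\langle n\rangle$ is rational.
\end{lemma}
\begin{proof}
After multiplying $n$ by a scalar, we may take $i=0$. The generic fibre of the projection $X_\Phi\dashrightarrow\bP(V_1)\times\bP(V_2)$ is a cubic surface as in Lemma \ref{lem: isogeny}, with $f=f_0$. The binary form $f_0$ has two distinct zeros, so Lemma \ref{lem: isogeny}(2) applies.
\end{proof}

Let $W=\bC^3$. The \textbf{Heisenberg group} $\He\subset\GL(W)$ is generated by $n=\mathrm{diag}(1,\omega,\omega^2)$ and the cyclic permutation $\sigma$ of the coordinates. It has order $27$, exponent $3$ and centre $\mu_3$. Its only faithful irreducible representations are $W$ and $W^\vee$.

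\begin{proposition}\label{prop: heisenberg}
Let $\Phi$ be an irreducible $\He$-invariant cubic form on $W\oplus W$ such that $X_\Phi$ is not a cone. Then $X_\Phi/\He$ is rational.
\end{proposition}
\begin{proof}
Write points of $W\oplus W$ as triples $(x_0,x_1,x_2)$ of vectors in $U=\bC^2$. Then
\[\Phi=c(x_0)+c(x_1)+c(x_2)+t(x_0,x_1,x_2),\]
where $t$ is trilinear and cyclically invariant. Since $\Lambda^3U=0$, the form $t$ is symmetric, so it is determined by the binary cubic $\tau(x)=t(x,x,x)$. The restrictions of $\Phi$ to the fixed spaces of $n,\sigma,n\sigma,n^2\sigma$ are, in some order,
\begin{equation}\label{eq: four}
c,\qquad 3c+\tau,\qquad 3c+\omega\tau,\qquad 3c+\omega^2\tau.
\end{equation}
After a change of basis of $W$, any one of these four cubics can play the role of $c$.

We claim that they are not all non-zero cubes of linear forms. If $c$ and $\tau$ are independent, the four cubics are pairwise non-proportional members of a pencil, whereas three pairwise non-proportional cubes are linearly independent. If $c$ and $\tau$ are both multiples of one cube, then $X_\Phi$ is a cone. This proves the claim. We may therefore assume that
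\begin{enumerate}
\item[(a)] $c=0$; or
\item[(b)] all four cubics are non-zero, and one of the last three is not a cube.
\end{enumerate}

Write $c=ql$ with $l$ a non-zero linear form, taking $q=0$ in case (a). Put $l_i=l(x_i)$ and
\[\psi(x_0,x_1,x_2)=\left(\frac{x_0}{l_1},\frac{x_1}{l_2},\frac{x_2}{l_0}\right),\qquad
\Phi'=\sum_{i\in\bZ/3\bZ}q(x_i)\,l(x_{i+1})+t(x_0,x_1,x_2).\]
On the open set $\{l_0l_1l_2\neq0\}\subset\bP^5$, the map $\psi$ preserves the three points $[x_i]\in\bP(U)$ and sends $(l_0:l_1:l_2)$ to $(l_0/l_1:l_1/l_2:l_2/l_0)$. It is therefore the quotient map for $\langle n\rangle$. It commutes with $\sigma$, and
\[\Phi'\circ\psi=\frac{\Phi}{l_0l_1l_2}.\]
In both cases $\Phi'$ is divisible by no $l_i$. Hence it is irreducible, and $X_\Phi/\He\sim X_{\Phi'}/\langle\sigma\rangle$.

In case (a) we have $\Phi'=t$. Then $X_{\Phi'}$ is equivariantly birational to $D\times\bP^2$, where $D=\{t=0\}\subset\bP(U)^3$ is a rational surface and $\sigma$ permutes the coordinates $l_i$ of $\bP^2$. By Lemma \ref{lem: split}(1), the quotient is birational to $D/\langle\sigma\rangle\times\bA^2$, which is rational.

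In case (b), the restriction of $\Phi'$ to the eigenspace $\{(x,\omega^kx,\omega^{2k}x)\}$ of $\sigma$ is $3\omega^kc+\tau$. Up to scalars, these are the last three cubics in \eqref{eq: four}. Lemma \ref{lem: blocks}, applied to $\Phi'$ and $\sigma$, shows that the quotient is rational.
\end{proof}

\subsection{Quotients of $\bP^2\times\bP^2$}\label{subsec: planes}
A finite $3$-subgroup of $\PGL_3$ is either diagonalisable or has no fixed point in $\bP^2$, because the irreducible representations of a $3$-group have dimension a power of $3$.

\begin{lemma}\label{lem: plane}
Let $H\subset\PGL_3$ be a finite $3$-group and let $K\subset H$ be a normal subgroup. Then $\bP^2/K$ is $H/K$-equivariantly birational to $\bP^2$ with a faithful projective linear action.
\end{lemma}
\begin{proof}
If $H$ is diagonalisable, it acts by translations on a two-dimensional torus. The quotient of this torus by $K$ is again a torus, on which $H/K$ acts by translations.

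Suppose that $H$ has no fixed point. By induction we may assume that $K$ is central of order $3$. Its generator cannot have a repeated eigenvalue, since $H$ would then fix its isolated fixed point. So $K$ is generated by $\mathrm{diag}(1,\omega,\omega^2)$, and $H$ consists of maps of the form $x_i\mapsto a_ix_{i+j}$. The quotient map for $K$ is $(x_0/x_1:x_1/x_2:x_2/x_0)$, and $H$ acts on its target by maps of the same form.
\end{proof}

\begin{proposition}\label{prop: 33}
If $G$ is a $3$-group and $\tG$ has a central element of type $(3,3)$, then $X/G$ is rational.
\end{proposition}
\begin{proof}
We have $F=f(x)+g(y)$ with $f$ and $g$ non-singular ternary cubics. Lemma \ref{lem: weights} gives $X/G\sim(\bP^2\times\bP^2)/H$, where $H$ is the image of $G$ in $\PGL_3\times\PGL_3$. Let $H_1,H_2$ be its projections. The projective automorphism group of a smooth plane cubic has order $18$, $36$ or $54$, and the last occurs only for the Fermat cubic. Thus $|H_i|\leq27$. If equality holds, then in suitable coordinates $H_i$ is generated by the diagonal matrices with entries in $\mu_3$ and the cyclic permutation.

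Let $K_i\subset H$ be the subgroup that acts only on the $i$-th factor, and put $\overline H=H/(K_1\times K_2)$. Then $\overline H\cong H_i/K_i$ for both $i$. By Lemma \ref{lem: plane},
\[X/G\sim(\bP^2\times\bP^2)/\overline H,\]
where $\overline H$ now acts faithfully on each factor. If one of the two actions is diagonalisable, we conclude by Lemma \ref{lem: split}(2). Otherwise $\overline H\cong(\bZ/3\bZ)^2$ or $|\overline H|=27$.

Suppose that $\overline H\cong(\bZ/3\bZ)^2$. Both actions lift to faithful irreducible representations $W_1,W_2$ of $\He$. The centre of $\He$ acts trivially on one of the bundles $W_2\otimes\calO(\pm1)$ over $\bP(W_1)$. By Lemma \ref{lem: noname}(1), the quotient is birational to $\bP(W_1)/\overline H\times\bP^2$, which is rational.

Suppose that $|\overline H|=27$. Then $K_1=K_2=1$, and both actions have the form described in the first paragraph. The functions $\xi_j=x_j/x_{j+1}$ identify the torus of the first plane with $\{\xi_0\xi_1\xi_2=1\}\subset\bC^3$. The group $H$ acts linearly on this $\bC^3$ as the Heisenberg group. The same holds for the second plane, and replacing its three coordinates by their inverses replaces its representation by the dual. We may thus assume that both representations are isomorphic to $W$.

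Hence $\bP^2\times\bP^2$ is equivariantly birational to
\[\{(\xi,\eta)\in W\oplus W:\ \Delta_1(\xi)=\Delta_2(\eta)=1\},\]
where each $\Delta_i$ is an $\He$-invariant product of three independent linear forms. The quotient by the centre $\mu_3$ is an open subset of the cubic fourfold $\{\Delta_1(\xi)=\Delta_2(\eta)\}\subset\bP(W\oplus W)$. This cubic is irreducible and is not a cone, so Proposition \ref{prop: heisenberg} applies.
\end{proof}

The last case is closely related to Noether's problem for groups of order $3^5$, which is treated in \cite{CHHK15}.

\subsection{Diagonal groups}\label{subsec: abelian}
\begin{lemma}\label{lem: abelian}
Let $G$ be a non-trivial $3$-group with $\tG$ abelian. If $G$ is not exceptional, then $X/G$ is rational.
\end{lemma}
\begin{proof}
We argue by induction on $|G|$, for all $X$ at once. Choose coordinates in which $\tG$ is diagonal.

If $\tG$ contains an element of type $(5,1)$, $(4,2)$ or $(3,3)$, give its eigenspaces the weights $0,1$. If it contains a twisted element, give $V_0,V_1,V_2$ the weights $0,1,2$, so that $f_0,f_1,f_2$ have weights $1,4,4$. In either case, Lemma \ref{lem: weights} with $p=3$ and Lemma \ref{lem: split}(2) show that $X/G$ is rational.

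Suppose that $G$ has a subgroup $N$ of order $3$ and type $(4,1,1)$. By Lemma \ref{lem: isogeny}, $X/N$ is birational to a smooth cubic fourfold $X'$. If $G=N$, then $X'$ is rational by Lemma \ref{lem: isogeny}(2), because the smooth cubic surface $\{f=0\}$ contains two skew lines. Otherwise, an element of $\tG$ multiplies $u$ and $v$ by cube roots of unity $\alpha$ and $\beta$. It therefore multiplies both $p$ and $q$ by $(\alpha\beta)^{-1}$. So $G/N$ acts faithfully and diagonally on $X'$, and two coordinates have the same character. The six coordinate characters of $T$ are distinct, so $G/N$ is not exceptional and the induction hypothesis applies.

We are left with the case in which every element of order $3$ has type $(3,2,1)$ or $(2,2,2)$. If $|G|=3$, we conclude by Lemma \ref{lem: blocks}. We show that otherwise $G$ is exceptional.

The linear stabiliser of a non-singular cubic form in one or two variables is $\mu_3$ or $\mu_3^2\rtimes\bZ/2\bZ$. Suppose that $g\in\tG$ has order $9$ in $G$. Then $g^3$ has at least two eigenspaces of dimension at most $2$. Since $g$ preserves a non-singular cubic form on each of them, $g^3$ acts trivially on both, which is absurd. Hence $G\cong(\bZ/3\bZ)^r$ with $r\geq2$, and $\tG$ has exponent $3$.

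Assume first that $r=2$. Among the $15$ pairs of coordinates, let $\delta$ be the number with equal characters. Each remaining pair has equal eigenvalues for exactly one of the four subgroups of order $3$ in $G$. A subgroup of type $(3,2,1)$ has four pairs with equal eigenvalues, and one of type $(2,2,2)$ has three. Thus $15+3\delta\leq16$, so $\delta=0$. This also excludes $r\geq3$, since then any two coordinates would have equal characters on some subgroup of rank $2$.

The six characters are therefore distinct points of the affine plane over $\bF_3$ formed by the characters of $\tG$ that restrict to the identity on $\mu_3$. Their complement is not a line, since there is no element of type $(3,3)$. In suitable affine coordinates the complement is $\{(0,0),(1,0),(0,1)\}$. Name the coordinates of $V$ according to their characters:
\[x_0:(2,2),\quad x_1:(0,2),\quad x_2:(2,0),\qquad y_0:(1,1),\quad y_1:(2,1),\quad y_2:(1,2).\]
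The invariant cubic monomials are the cubes and the products over collinear triples, and the latter are the three monomials $y_ix_{i+1}x_{i+2}$. All six cubes occur in $F$ because $X$ is smooth. After rescaling, $X$ is given by \eqref{eq: exceptional}. The diagonal group fixing all nine monomials induces $T$, so $G=T$.
\end{proof}

\subsection{Non-diagonal groups}\label{subsec: nonabelian}
\begin{lemma}\label{lem: nonabelian}
Let $G$ be a $3$-group with $\tG$ non-abelian. If $G$ is not exceptional, then $X/G$ is rational.
\end{lemma}
\begin{proof}
We have $V=W_1\oplus W_2$, where $W_1$ is irreducible of dimension $3$ and $W_2$ is either irreducible or a sum of three characters. If $W_2$ is not faithful, its kernel contains a central element of order $3$. This element is a scalar on $W_1$, so it has type $(3,3)$ and Proposition \ref{prop: 33} applies. We may thus assume that $W_2$ is faithful, hence irreducible. By symmetry we may assume that $W_1$ is faithful too.

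The centre of $\tG$ is then cyclic. A central element of order $9$ would have at most two eigenvalues, each of order $9$, contrary to Lemma \ref{lem: smooth}(2). So the centre is $\mu_3$.

Let $n\in\tG$ lift a central element of order $3$ of $G$, and let $P\subset\tG$ be its centraliser. Commutation with $n$ gives an isomorphism $\tG/P\cong\mu_3$. Choose $\sigma\in\tG\setminus P$. It permutes the three eigenspaces $V_i$ of $n$ cyclically, so each $V_i$ meets both $W_1$ and $W_2$ in a line. Let $x_i$ and $y_i$ be coordinates on these two lines. Then $P$ is diagonal, and $\sigma$ permutes the $x_i$ and the $y_i$ cyclically up to scalars. The element $\sigma^3\in P$ commutes with $P$ and with $\sigma$, so $\sigma^3\in\mu_3$.

We first treat two cases together: either $n$ is twisted, or $n$ has type $(2,2,2)$ and $P$ contains all rescalings of the three spaces $V_i$ by cube roots of unity. In the second case $t=0$. In both cases $F=f_0+f_1+f_2$, and $P$ contains every rescaling of the $V_i$ that preserves $F$. The quotient of $\bP(V)$ by these rescalings is given birationally by
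\[\bP(V)\dashrightarrow\bA^3\times\bP^2,\qquad v\mapsto\left(\frac{y_0}{x_0},\frac{y_1}{x_1},\frac{y_2}{x_2};\ (f_0:f_1:f_2)\right).\]
The image of $X$ is $\bA^3\times L$, where $L$ is the line on which the coordinates sum to zero. The group $\tG$ acts linearly on $\bA^3$, and it acts on $L$ through a cyclic group. So $X/G$ is rational by Lemma \ref{lem: split}(2).

We may now assume that $n$ has type $(2,2,2)$. Since $P$ preserves the non-singular binary cubics $f_i$, it has exponent $3$. Its action $x_i\mapsto a_ix_i$ on $W_1$ embeds it in $\mu_3^3$, and the image contains $\langle n,\mu_3\rangle=\{a_0a_1a_2=1\}$. There are two possibilities.

Suppose that $P=\langle n,\mu_3\rangle$, so that $G$ is abelian of order $9$. If $\sigma^3\neq1$, then $\sigma$ is twisted, and we replace $n$ by $\sigma$ in the argument above. If $\sigma^3=1$, then $\tG\cong\He$ and $V\cong W\oplus W$, so Proposition \ref{prop: heisenberg} applies.

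Suppose that $P=\mu_3^3$. The character by which $P$ acts on $y_i/x_i$ is trivial on $\langle n,\mu_3\rangle$, so it equals $(a_0a_1a_2)^e$. Conjugation by $\sigma$ shows that $e\in\bZ/3\bZ$ does not depend on $i$. The case $e=0$ was treated above. Otherwise, exchanging $W_1$ and $W_2$ if necessary, we have $e=-1$. Then $P$ multiplies $y_i$ by $(a_{i+1}a_{i+2})^{-1}$. As at the end of the proof of Lemma \ref{lem: abelian}, $X$ has the form \eqref{eq: exceptional} and $P/\mu_3=T$. Hence $G$ is exceptional.
\end{proof}

\subsection{The exceptional groups}\label{subsec: exceptional}
\begin{proof}[Proof of Proposition \ref{prop: 3}]
By Lemmas \ref{lem: abelian} and \ref{lem: nonabelian}, we may assume that $G$ is exceptional. Put
\[A_i=x_i^3,\qquad w_i=y_ix_{i+1}x_{i+2}.\]
Since $\bC(x,y)=\bC(x,w)$, these six cubic monomials generate the field of invariants of $\widetilde T=\mu_3^3$. They are therefore homogeneous coordinates on a birational model of $\bP(V)/T$. Pass to the birational coordinates
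\[b_i=\frac{w_{i+1}w_{i+2}}{w_iA_i},\qquad(e_0:e_1:e_2)=(w_0^{-1}:w_1^{-1}:w_2^{-1})\]
on $\bA^3\times\bP^2$. Up to a common factor,
\[x_i^3=\frac{e_i^2}{b_i},\qquad w_i=e_{i+1}e_{i+2},\qquad y_i^3=\frac{w_i^3}{A_{i+1}A_{i+2}}=b_{i+1}b_{i+2}\,e_{i+1}e_{i+2}.\]
Thus $X/T$ is birational to the hypersurface
\[\sum_{i\in\bZ/3\bZ}\left(\frac{e_i^2}{b_i}+(b_{i+1}b_{i+2}+\lambda_i)\,e_{i+1}e_{i+2}\right)=0.\]
Its fibres over $\bA^3$ are conics, which are smooth when all the $b_i$ are small and non-zero. This proves the claim for $G=T$.

If $|G|=27$, then $G/T$ permutes the $b_i$ cyclically up to scalars. So it acts linearly and faithfully on $\bA^3$, with rational quotient. The generic fibre of $X/G\dashrightarrow\bA^3/(G/T)$ becomes the conic above over $\bC(b_0,b_1,b_2)$, so it is itself a smooth conic.
\end{proof}

Propositions \ref{prop: not 3} and \ref{prop: 3} together prove Theorem \ref{thm: rational}.

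\section{The decomposition of the diagonal}\label{sec: diagonal}
We now deduce Theorem \ref{thm: diagonal}. For a smooth projective complex variety $Y$ and a field $K\supset\bC$, let $A_0(Y_K)\subset\CH_0(Y_K)$ be the subgroup of classes of degree zero. We say that an integer $e$ \textbf{kills} $Y$ if $e\cdot A_0(Y_K)=0$ for every $K$. Thus $\CH_0(Y)$ is universally trivial if and only if $1$ kills $Y$. This is equivalent to the existence of an integral Chow decomposition of the diagonal \cite{ACP17}. The groups $A_0(Y_K)$ are birational invariants \cite[Example 16.1.11]{Ful98}, so $1$ kills every rational variety.

\begin{lemma}\label{lem: transfer}
Let $Y\dashrightarrow Z$ be a dominant rational map of finite degree $d$ between smooth projective varieties. If $e$ kills $Y$, then $de$ kills $Z$.
\end{lemma}
\begin{proof}
After blowing up $Y$, we may assume that the map is a morphism $f$. For $z\in A_0(Z_K)$ we have $f^*z\in A_0(Y_K)$, and so $de\,z=f_*(e\,f^*z)=0$.
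\end{proof}

\begin{lemma}\label{lem: conic}
Let $Y$ be a smooth projective variety with a morphism $\pi\colon Y\to\bP^3$ whose generic fibre is a smooth conic. Then $2$ kills $Y$.
\end{lemma}
\begin{proof}
Let $U\subset\bP^3$ be a dense open set over which $\pi$ is a smooth conic bundle. Let $z\in Y_K$ be a closed point over $b\in U_K$, and put $m=[\kappa(z):\kappa(b)]$. On the conic $Y_b$, the divisors $2z$ and $-mK_{Y_b}$ have the same degree, so they are linearly equivalent. The normal bundle of $Y_b$ is trivial, and therefore
\[2z=-K_Y\cdot\pi^*\pi_*z\qquad\text{in }\CH_0(Y_K).\]
By the moving lemma for zero-cycles, such points generate $\CH_0(Y_K)$. The identity thus holds for all classes $z$. If $z$ has degree zero, then $\pi_*z=0$, and so $2z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: diagonal}]
Fix a prime $p$. If $p$ divides $|G|$, let $H$ be a Sylow $p$-subgroup of $G$. Otherwise let $H$ be any non-trivial cyclic subgroup. In both cases $H$ is non-trivial and nilpotent, and the degree $d=[G:H]$ of $X/H\to X/G$ is prime to $p$.

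If $H$ is not exceptional, then $X/H$ is rational by Theorem \ref{thm: rational}, and $d$ kills $Z$ by Lemma \ref{lem: transfer}. If $H$ is exceptional, then $p=3$, and $2d$ kills $Z$ by Proposition \ref{prop: 3} and Lemmas \ref{lem: transfer} and \ref{lem: conic}. So for every prime $p$, some integer prime to $p$ kills $Z$. The integers that kill $Z$ form an ideal, which must therefore contain $1$.

If $G$ is symplectic, it has no exceptional subgroup. For every prime $p$, the map $X/H\to X/G$ then gives a dominant rational map $\bP^4\dashrightarrow Z$ of degree prime to $p$.
\end{proof}

\end{document}
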